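# Optimum laser cooling of a potassium-argon gas mixture by collisional redistribution of radiation

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how far a dense alkali-noble gas mixture can be cooled by collisional redistribution against heat conduction. For any illumination of the D-lines and any collision potentials, an alkali atom with radiative decay rate $A$ extracts a power of at most $0.604\,Ak_BT$. This yields a limit to the stationary temperature drop that holds for all beam profiles, cell shapes and gas flows, and whose constant is optimal. A saturated ball of potassium vapour approaches the limit. For the parameters of the potassium-argon experiment that reported cooling by 120 K, the optimum of the conductivity-weighted temperature drop is five times the reported value. In a model including saturation, radiation trapping and a temperature dependent conductivity, we show that 120 K requires less than 0.1 W of absorbed light instead of 1.5 W, and that 2 W gives a drop of more than 550 K from a 1150 K wall. All results are theoretical.

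## 1. Introduction

The idea that fluorescence can carry heat out of matter goes back to Pringsheim [1]. Berman and Stenholm suggested that collisions in a gas could supply the energy difference between absorbed and emitted photons [2], and Vogl and Weitz realized this in rubidium with 230 bar of argon, reporting a temperature drop of 66 K [3]. Saß, Vogl and Weitz then reported 120 K in potassium-argon, with 1.5 W of light and a cooling power near 30 mW, and proposed tighter focusing and stronger absorption as routes to further progress [4]. The largest value known to us is 490 K, a preliminary result for rubidium-argon with 2 W of light and a typical cooling power of 100 mW [5].

On the theoretical side, Gelbwaser-Klimovsky et al. calculated the cooling power of a monochromatically driven two-level atom weakly coupled to the buffer gas [6]. Sommer et al. modelled the heat transport in cells and hollow-core fibres [7]. For solids, a saturation limit of order $k_BT$ per emitter and lifetime is a familiar estimate [8]. These works do not determine the best result over all ways of illuminating the sample.

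Here we find this optimum and an arrangement that approaches it. Section 2 formulates the cooling process, and Section 3 describes the proposed setup and its model. Section 4 derives the limits and the achievable temperature drops, and Section 5 concludes.

## 2. Cooling principle

During a collision with argon, a potassium atom can absorb a photon of frequency $\omega_L=\omega_0-\Delta$ below its resonance $\omega_0$. It later radiates near $\omega_0$, and the gas supplies the difference. At high pressure the collisions overlap and are not weak. We therefore follow the entropy, using the known fact that Hamiltonian control cannot remove it, whereas spontaneous emission can [9].

Consider a small gas element with $N$ potassium atoms. Each has four orbital states, $|g\rangle$ (4s) and $|m\rangle$ (4p, $m=0,\pm1$). The spins and the motion of all atoms, argon included, form the bath. The joint density matrix obeys

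$$\dot\rho=-\frac{i}{\hbar}[H(t),\rho]+A\sum_{j,m}\mathcal D[L_{jm}]\rho+\mathcal L_{\rm inc}\rho ,\tag{1}$$

where $L_{jm}=|g\rangle\langle m|$ acts on atom $j$ and $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$.

The Hamiltonian $H(t)$ is arbitrary. It contains the laser fields, the fine structure and all collisions, including quenching and multiparticle collisions. Incoherent light, such as reabsorbed fluorescence, induces equal upward and downward rates, so $\mathcal L_{\rm inc}$ is a positive combination of terms $\mathcal D[L]+\mathcal D[L^\dagger]$. Equation (1) assumes independent decay at a fixed rate $A$, and omits photon recoil and higher electronic levels.

With some $10^5$ argon atoms per potassium atom, the temperature barely changes over many optical cycles. We thus assume local equilibrium of the bath and denote the net cooling power per volume by $q$. At uniform total pressure, a stationary state satisfies

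$$\mathbf j\cdot\nabla h(T)=\nabla\cdot(\kappa(T)\nabla T)-q,\qquad \nabla\cdot\mathbf j=0,\tag{2}$$

with mass flux $\mathbf j$, specific enthalpy $h$, conductivity $\kappa$ and wall temperature $T_0$. We measure the cooling by

$$\theta(T)=\int_T^{T_0}\kappa(T')\,dT',\qquad \Theta=\theta(T_{\min}).$$

For constant conductivity, $\Theta/\kappa$ is the temperature drop.

## 3. Proposed Setup

Potassium at partial pressure $p$ is admixed to the argon within a ball of radius $a$, at the centre of a spherical cell of radius $R$. For $a=R$ this is simply a small vapour cell. For $a<R$, a transparent shell of negligible thickness separates the mixture from the surrounding pure argon. The shell provides no insulation. The whole ball is illuminated at one frequency, and fluorescence that leaves it does not return.

We describe this setup by a rate model, with the gas at rest as in the heat transport models of [4, 5]. The general limits of Sections 4.1 and 4.2 do not depend on this model.

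The ground and excited state densities add up to $n=n_g+n_e=p/k_BT$. Let $\Gamma$ be the local laser excitation rate of a ground state atom, and let $x=\hbar\Delta/k_BT$. Absorption and stimulated emission are connected by the Kennard-Stepanov relation, which has been verified in dense alkali-argon mixtures [10]. The net rate of laser absorption per volume is then

$$J=\Gamma\left(n_g-\tfrac13e^xn_e\right).\tag{3}$$

We require only that $\Gamma\ge\Gamma_0$ throughout the ball. The intensity profile is otherwise arbitrary.

Radiation trapping is treated in the usual narrow-line approximation with complete redistribution [11]. With $U\ge0$ the excitation rate due to fluorescence, the balances of population and energy are

$$An_e=J+U\left(n_g-\tfrac13n_e\right),\qquad q=\hbar\Delta\,(J-\delta An_e).\tag{4}$$

The parameter $\delta\in[0,1)$ returns a heat $\delta\hbar\Delta$ per decay, as an allowance for quenching and for a red shift of the fluorescence.

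Equations (3) and (4) force $n_e<3n_g$, since otherwise $An_e$ would be a sum of nonpositive terms. Fluorescence is therefore never amplified, and ignoring its attenuation gives

$$U(\mathbf r)\le\bar\sigma A\int\frac{n_e(\mathbf r')\,d^3r'}{4\pi|\mathbf r-\mathbf r'|^2}\le\bar\sigma Aa\,\max n_e .\tag{5}$$

Here $\bar\sigma$ is an upper bound on the absorption cross section averaged over the emission spectrum. The last step holds because the integral without $n_e$ is the distance to the surface averaged over directions, and opposite directions add up to at most $2a$.

## 4. Results and Discussion

We first bound the cooling power per atom and the temperature drop. We then show how closely the proposed setup approaches these bounds and evaluate it for potassium-argon.

**4.1. Entropy removed by the fluorescence**

Let $S=-\mathrm{Tr}\,\rho\ln\rho$, and let $\Phi$ describe the spontaneous decay of one atom during a time $t$. We use the theorem that a quantum operation cannot increase relative entropy [12]. It has two consequences, both known from the theory of entropy gain [13].

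First, $\Phi$ cannot increase the mutual information between the atom and the rest of the system, whose own state it leaves unchanged. With $\rho_1$ the reduced state of the atom,

$$S\big((\Phi\otimes\mathrm{id})\rho\big)-S(\rho)\ge S(\Phi\rho_1)-S(\rho_1)\equiv G(\rho_1).\tag{6}$$

Second, $\Phi$ cannot increase $S(\sum_k\lambda_k\rho_k)-\sum_k\lambda_kS(\rho_k)$ for any mixture with weights $\lambda_k$. This means that $G$ is convex.

Moreover, $G$ is invariant under all unitary transformations of the three excited states. Averaging $\rho_1$ over them can therefore only lower $G$. The averaged state is diagonal, with populations $1-f,f/3,f/3,f/3$, and keeps this form while $\dot f=-Af$. Setting $y=\ln[3(1-f)/f]$, its entropy changes at the rate

$$\dot S=-Afy=-A\phi(y),\qquad \phi(y)=\frac{3y}{3+e^y}.$$

The function $\phi$ has a single maximum, at $(y-1)e^y=3$. It lies at $y=1+w$ and has the value $w$, where

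$$we^w=3/e,\qquad w=0.6035\ldots$$

Hence $G\ge-wAt$ for every state.

The Hamiltonian in (1) conserves $S$. The term $\mathcal L_{\rm inc}$ leaves the identity invariant and so cannot lower $S$. Applying the terms of (1) in turn over short time steps and passing to the limit, we find $S(t)\ge S(0)-NwAt$.

Initially the atoms are in $|g\rangle$ and the bath is thermal. The orbital states hold an entropy of at most $N\ln4$, so by subadditivity the bath entropy falls by at most $N(wAt+\ln4)$. Since the thermal state minimizes the free energy, the energy lost by the bath is at most $k_BT$ times this amount. Over many lifetimes the constant term is negligible, and the cooling power per atom is at most $wAk_BT$. Multiplying by $n=p/k_BT$ gives

$$q\le q_*\equiv wAp .\tag{7}$$

This limit depends on neither the temperature nor the line shape, and pulsed or multi-frequency excitation cannot exceed it. It is reached in (3) and (4) for $\Gamma\to\infty$, $U=\delta=0$ and $\hbar\Delta=(1+w)k_BT$, since under saturation $q=Ap\,\phi(x)$.

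For comparison, the saturated two-level formula of [6] has the maximum $0.278\,Ak_BT$. The difference is due to the orbital degeneracy. Constants of this Lambert-function type also occur for few-level refrigerators with prescribed relaxation rates [14]. Equation (7) needs no such model of the bath.

**4.2. Limit to the temperature drop**

Consider a cell of any shape with volume $4\pi R^3/3$, in which the potassium pressure nowhere exceeds $p$. Let $P_{\rm cool}$ be the integral of $q$ over the region where $q>0$, and define $a\le R$ by $P_{\rm cool}=4\pi a^3q_*/3$. We use Talenti's isotherm argument [15], which was extended to flows in [16] and recently applied to nanothermometry in [17].

For $0<u<\Theta$, write the volume of the cold region $\{\theta>u\}$ as $V=4\pi r(u)^3/3$. Its boundary is an isotherm through which no net mass flows, so the convective term in (2) integrates to zero over it. Thus

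$$\oint|\nabla\theta|\,d\Sigma=\int_{\theta>u}q\,dV\le Q(r)\equiv\frac{4\pi}{3}q_*\min(r,a)^3 .$$

By the isoperimetric inequality, the isotherm has an area of at least $4\pi r^2$. Also, $\oint d\Sigma/|\nabla\theta|\le-dV/du$ for almost all $u$. The Cauchy-Schwarz inequality gives

$$(4\pi r^2)^2\le Q(r)\,4\pi r^2\left(-\frac{dr}{du}\right).$$

Since $r(u)$ is decreasing, integration over $u$ yields $\Theta\le\int_0^RQ(r)\,dr/(4\pi r^2)$, that is,

$$\Theta\le\Theta_{\max}=q_*a^2\left(\frac12-\frac{a}{3R}\right)\le\frac12\left(\frac{3}{4\pi}\right)^{2/3}(wAp)^{1/3}P_{\rm cool}^{2/3}.\tag{8}$$

This holds for every beam profile, with reabsorption, and with any stationary convection.

In [4], $T_0=713$ K, $n\approx10^{16}\,\mathrm{cm^{-3}}$ and $A=1/(28\ \mathrm{ns})$, so that $q_*\approx2.1\times10^9\,\mathrm{W/m^3}$. For $P_{\rm cool}=30$ mW we obtain $a=0.15$ mm and $\Theta_{\max}\approx24$ W/m. With the conductivity given in Section 4.4, the reported 120 K corresponds to 4.4 W/m, less than a fifth of the optimum.

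Focusing, however, helps only up to a point. For the 0.25 mm beam radius and 1.2 mm absorption length of [4], the unsaturated Gaussian model already has a peak $q$ of $0.12\,q_*$. It would violate (7) for radii below about 0.09 mm.

**4.3. Approaching the limit**

We now return to the model of Section 3. Since $An_e\ge J$ and $\Gamma\ge\Gamma_0$, the excited fraction obeys

$$\frac{n_e}{n}\ge f_0(x)=\frac{1}{c+e^x/3},\qquad c=1+\frac{A}{\Gamma_0}.$$

Define

$$\tau(x)=\frac{\bar\sigma ap}{\hbar\Delta}\,x\left(1-\tfrac43f_0\right),\qquad F(x)=(1-\delta)\,xf_0-w\tau .\tag{9}$$

By (5), the reabsorption term in (4) is at most $A\tau\max n_e$.

Choose a target temperature $T_1<T_0$, and let $x_0$ and $x_1\le2$ be the values of $x$ at $T_0$ and $T_1$. Put $F_{\min}=\min[F(x_0),F(x_1)]$. We claim that *every stationary state has $T_{\min}<T_1$ if*

$$\Theta_{\rm low}\equiv ApF_{\min}\,a^2\left(\frac12-\frac{a}{3R}\right)>\theta(T_1).\tag{10}$$

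To prove this, note that $F$ is a positive multiple of $xf_0$ minus a term linear in $x$, and that

$$(xf_0)''=f_0(1-cf_0)\,[x(1-2cf_0)-2]<0\qquad(0\le x\le2).$$

So $F$ is concave, with $F(0)=0$. Condition (10) implies $F_{\min}>0$. It follows that $F>0$ on $(0,x_1]$ and $F\ge F_{\min}$ on $[x_0,x_1]$. Because $xf_0\le\phi(x)\le w$, positivity of $F$ also implies $\tau<1$.

Suppose now that $T\ge T_1$ everywhere. At the point where $n_e$ is largest, (4) gives $J\ge An_e(1-\tau)>0$. By (3), at any point with $J>0$,

$$n_e<\frac{3n}{3+e^x}=\frac{p\,\phi(x)}{\hbar\Delta}\le\frac{wp}{\hbar\Delta}.\tag{11}$$

This bounds $\max n_e$. Throughout the ball we then have

$$q\ge\hbar\Delta A\left[(1-\delta)nf_0-\tau\max n_e\right]\ge ApF(x)>0 .$$

For gas at rest, (2) reads $-\nabla^2\theta=q$, with $\theta=0$ on the wall. The maximum principle gives $T\le T_0$, and hence $q\ge ApF_{\min}$ in the ball. Integrating against the Green function for the centre, $(1/r-1/R)/4\pi$, yields $\theta\ge\Theta_{\rm low}>\theta(T_1)$ there. This contradicts $T\ge T_1$ and proves the claim.

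The required power is also bounded. From $J\le An_e$ and (11) we have $\hbar\Delta J\le q_*$ everywhere, in any stationary state. The cooling power and the absorbed laser power therefore satisfy

$$P_{\rm cool}\le\frac{4\pi}{3}a^3q_*,\qquad P_{\rm abs}\le\frac{\omega_L}{\Delta}\,\frac{4\pi}{3}a^3q_* .\tag{12}$$

The bounds (8) and (10) differ only by the factor $F_{\min}/w$. For $\delta=0$, $\Gamma_0\to\infty$ and $x_0=1+w$, this factor tends to one as $a\to0$ and $T_1\to T_0$, even with radiation trapping. **The constant in (8) therefore cannot be improved.**

A single laser frequency remains nearly optimal for large drops. In a saturated, lossless ball with negligible reabsorption, $q=Ap\,\phi(x)$, and $\phi>0.548>0.9w$ on $[1.1,2.2]$. The choice $x_0=1.1$ thus gives more than 90% of $\Theta_{\max}$ whenever $\Theta_{\max}\le\theta(T_0/2)$.

When reabsorption is negligible, much of the gain is also available in an ordinary plane cell. Let a flat-top beam of radius $b$ produce $q\ge q_0$ between isothermal windows a distance $L$ apart. The Green function for the centre is at least that of the inscribed sphere, $(1/r-2/L)/4\pi$. Its integral along a line at distance $s$ from the axis is at least $[\ln(L/s)-1]/2\pi$, so

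$$\Theta\ge\tfrac12q_0b^2\left[\ln(L/b)-\tfrac12\right].$$

For $L=e^2b$ this is $3q_0b^2/4$. That is more than 47% of the value for a ball of equal volume and equal $q_0$ in an unbounded cell.

**4.4. Laser cooling of potassium-argon**

We use the following inputs.

- The decay rate is $A=3.57\times10^7\,\mathrm{s^{-1}}$ and the pressure shifted line centre is 771 nm [4].
- The detuning is $\hbar\Delta/k_B=960$ K, corresponding to 813 nm and $\Delta/\omega_L=0.0542$.
- For the trapping we take two Lorentzians with weights 2/3 and 1/3, whose full widths and separation all equal $\gamma=1.5$ THz (3 nm). Then $\bar\sigma=(3\lambda^2A/8\pi)(7/9\pi\gamma)\approx4.2\times10^{-19}\,\mathrm{m^2}$.
- For argon near 200 bar we adopt the approximation $\kappa=(0.018+2.8\times10^{-5}\,T/\mathrm K)$ W/(m K); compare [18].
- We assume $\Gamma_0=10A$ and $\delta=0.05$.

Table 1 follows by substitution into (9), (10) and (12). For example, case B at 600 K has $x=1.6$, $f_0=0.3635$ and $\tau=0.301$.

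| | A | B | C (no shell) |
|---|---|---|---|
| $T_0$ (K) | 713 | 1150 | 1150 |
| $T_1$ (K) | 593 | 600 | 600 |
| $p$ (Pa) | 75 | 36 | 12 |
| $a$ (mm) | 0.09 | 0.32 | 0.96 |
| $R$ (mm) | 8 | 8 | 0.96 |
| $F(x_0)$, at least | 0.460 | 0.371 | 0.371 |
| $F(x_1)$, at least | 0.443 | 0.370 | 0.370 |
| $\Theta_{\rm low}$ (W/m), at least | 4.7 | 23.6 | 24.3 |
| $\theta(T_1)$ (W/m), at most | 4.4 | 23.4 | 23.4 |
| $P_{\rm cool}$ (mW), at most | 5 | 107 | 960 |
| $P_{\rm abs}$ (W), at most | 0.092 | 1.97 | 18 |
| **Temperature drop (K)** | **> 120** | **> 550** | **> 550** |

*Table 1: Lower bounds on the temperature drop in the model of Section 3.*

Case A exceeds the drop of [4] from the same wall temperature, with a sixth of the cooling power and a sixteenth of the absorbed light. Case B exceeds the 490 K of [5] while absorbing less than the 2 W applied there. Case C shows that the shell saves power but is not needed for the drop.

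Cases B and C start from a hotter wall than the 680 K of [5], so the improvement concerns the drop and not the final temperature. We chose this to exclude condensation. The proof of (10) uses the model only at $T\ge T_1$, and every listed pressure lies below the saturated vapour pressure, which is 79 Pa at 593 K [19].

The comparison also holds for the density contrast, which is what thermal deflection measures. The evaluation in [5] is linear in the temperature change, so its 490 K corresponds to a density ratio of $1+490/680=1.72$. For an ideal gas, cases B and C give a ratio above $1150/600>1.91$.

The assumed losses affect the power needed, but not whether the drop can be reached. The quasimolecular red wing may well make $\delta$ larger than 0.05. For any $\delta<1$, put $\xi=0.95/(1-\delta)$, multiply $a$ and $R$ by $\xi^2$, and divide $p$ by $\xi^3$. Then $F$ becomes $F/\xi$, $\Theta_{\rm low}$ is unchanged, and the powers in (12) grow by $\xi^3$. This is a factor of 2.5 for $\delta=0.3$. Similarly, a $\bar\sigma$ larger by a factor $\zeta$ is compensated by multiplying $a$ and $R$ by $\zeta$ and dividing $p$ by $\zeta^2$, at $\zeta$ times the power.

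Table 1 has two further limitations. First, it lists absorbed power, and the ball is nearly transparent to the laser. If the cross section at 813 nm is a tenth of that implied by [4] at 785 nm, then $\Gamma_0=10A$ requires about $1\,\mathrm{MW/cm^2}$. Case B would then need a few kilowatts of circulating light. Second, the model omits buoyant convection, absorption in the shell or by dimers, and excitation of higher levels. These can reduce the drop, and convection in particular would have to be suppressed in an experiment at 200 bar.

## 5. Conclusion and Outlook

We have shown that redistribution cooling on the D-lines extracts at most $0.604\,Ap$ per volume, whatever the light field and the collision dynamics. The best conductivity-weighted temperature drop grows as $p^{1/3}P_{\rm cool}^{2/3}$ in a large cell, with the optimal constant given in (8). It is approached by saturating a compact volume at a detuning of $1.6\,k_BT$.

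Within the stated model, this arrangement gives a drop of more than 550 K, beyond the values reported so far. This is a prediction and has not been measured. A first test could look for the maximum of the saturated cooling power as a function of detuning, which by (7) is bounded by the alkali pressure and lifetime alone. The same limits apply to rubidium and caesium. Krypton and xenon, with their lower conductivities, would turn a given $\Theta$ into a larger temperature drop.
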